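\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\dev}{\operatorname{dev}}

\begin{document}

\title{Almost colour-balanced copies of arbitrary graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $H$ be any $n$-vertex graph with maximum degree $\Delta$. We prove that every colouring of $K_n$ with equally many red and blue edges contains a copy of $H$ whose numbers of red and blue edges differ by at most $(1/\sqrt2+o(1))\Delta$. The constant $1/\sqrt2$ is optimal, and this answers a question of Hollom, Mond and Portier.
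For $k$ colours, we find a copy whose total deviation from a proportional share of the colours is $O(k\Delta\log k)$. This is optimal up to the logarithm, and improves the bound $O(k^2\Delta^2\sqrt{\log 2\Delta})$ of Hogan, Scott and Tsarev.
Finally, we show that the linear dependence on $\Delta$ breaks down when the number of colours is unbounded: the error in Alon's conjecture on fair representation must be $\Omega(\Delta^{6/5})$.
\end{abstract}

\section{Introduction}

Ramsey theory and graph discrepancy both ask how far a copy of a graph $H$ in an edge-coloured complete graph can be pushed towards a single colour. One may ask instead for a copy which resembles the host, in that it contains about its fair share of every colour. A random copy does so on average, but its typical error grows with the size of $H$. For a well-chosen copy, the error can be bounded in terms of the number of colours and the maximum degree of $H$ alone. This paper is about how the error depends on these two parameters.

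We begin with two colours. Given $c:E(K_n)\to\{-1,+1\}$, the \emph{sum} of a subgraph $H'$ is $c(H')=\sum_{e\in E(H')}c(e)$, and $c$ is \emph{balanced} if $c(K_n)=0$. Mohr, Pardey and Rautenbach~\cite{MPR} showed, by repeatedly swapping pairs of vertices, that in a balanced colouring every $n$-vertex forest with maximum degree $\Delta$ has a copy whose sum is at most $\Delta+1$ in absolute value. They conjectured that the truth is about $\Delta/2$, as it is for stars. Following progress by Pardey and Rautenbach~\cite{PR}, this was confirmed by Hollom, Mond and Portier~\cite{HMP}, with the bound $\Delta/2+18$. For a general graph the swapping argument gives $2\Delta$, and they asked whether this can be beaten.

\begin{question}[Question 4.2 in~\cite{HMP}]\label{qu:HMP}
Is there a constant $\alpha<2$ such that, for every $n$-vertex graph $H$ with maximum degree $\Delta$, every balanced colouring of $K_n$ contains a copy $H'$ of $H$ with $|c(H')|\le\alpha\Delta$?
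\end{question}

Our first result determines the asymptotically optimal constant.

\begin{theorem}\label{thm:main}
Let $H$ be an $n$-vertex graph with maximum degree $\Delta\ge2$, and let $c:E(K_n)\to\{-1,+1\}$ be balanced. Then there is a copy $H'$ of $H$ in $K_n$ with
\[
|c(H')|\le\frac{\Delta}{\sqrt2}+C\sqrt{\Delta\log\Delta},
\]
where $C$ is an absolute constant. Conversely, for infinitely many $\Delta$ there are such $H$ and $c$ for which every copy satisfies $|c(H')|>\Delta/\sqrt2$.
\end{theorem}

In Appendix~\ref{app} we also obtain the bound $2\Delta-1$ for every $\Delta\ge1$. Together with Theorem~\ref{thm:main}, this answers Question~\ref{qu:HMP} with a single $\alpha<2$ for all degrees.

We derive the upper bound from a stronger statement. It applies to unbalanced colourings, another direction suggested in~\cite{HMP}, and it shows that an error of order $\Delta$ can only come from a gap in the degree sequence. Let $\bar c=c(K_n)/\binom n2$, and let $g(H)$ be the largest difference between consecutive terms of the sorted degree sequence of $H$.

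\begin{theorem}\label{thm:two}
Let $\eps>0$, and let $c:E(K_n)\to\{-1,+1\}$ be a colouring in which the more common colour has density $\rho\le1-\eps$. Then every $n$-vertex graph $H$ with maximum degree $\Delta\ge2$ has a copy $H'$ with
\[
|c(H')-\bar c\,e(H)|\le\min\{\sqrt\rho\,\Delta,\ g(H)\}+C_\eps\sqrt{\Delta\log\Delta}.
\]
\end{theorem}

In particular, for regular graphs the error is only $O_\eps(\sqrt{\Delta\log\Delta})$.

With more colours it is no longer enough to interpolate between two copies. For a colouring with classes $E_1,\dots,E_k$, we measure the error in colour $i$ by
\[
\dev_i(H')=\Bigl|\,|E(H')\cap E_i|-e(H)|E_i|\big/\tbinom n2\,\Bigr|.
\]
Hogan, Scott and Tsarev~\cite{HST} found a copy with $\sum_i\dev_i(H')=O(k^2\Delta^2\sqrt{\log2\Delta})$, and obtained $O(k^2\Delta)$ when $H$ is a forest. Their results hold more generally for edges labelled by vectors of $\ell_1$-norm at most $1$. We improve both bounds, and do so for an arbitrary norm.

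\begin{theorem}\label{thm:vector}
Let $\|\cdot\|$ be a norm on $\RR^k$, let $w:E(K_n)\to\RR^k$ satisfy $\|w(e)\|\le1$ for all $e$, and let $\bar w$ be the average of $w$. Then every $n$-vertex graph $H$ with maximum degree $\Delta$ has a copy $H'$ with
\[
\Bigl\|\sum_{e\in E(H')}w(e)-e(H)\bar w\Bigr\|\le Ck\Delta\log(2k),
\]
where $C$ is an absolute constant. For the Euclidean norm, the factor $\log(2k)$ may be omitted.
\end{theorem}

Labelling the edges of colour $i$ by the $i$th basis vector gives the upper bounds in the next statement.

\begin{corollary}\label{cor:colours}
In every $k$-colouring of $E(K_n)$, every $n$-vertex graph with maximum degree $\Delta$ has a copy with $\sum_i\dev_i\le Ck\Delta\log(2k)$, and a copy with $\max_i\dev_i\le Ck\Delta$. Whenever $2\le k\le\Delta/4$, there are examples in which every copy has $\sum_i\dev_i\ge(k-1)\Delta/4$.
\end{corollary}

Thus the error is linear in $\Delta$ for any fixed number of colours. Alon~\cite[Section~2]{Alon} conjectured that one can always achieve $\max_i\dev_i\le a(\Delta)$, for a function $a$ which does not depend on the number of colours, and observed that $a(\Delta)=\Omega(\Delta)$ is necessary. The results above might suggest that a linear function suffices. This is false.

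\begin{theorem}\label{thm:superlinear}
There is $\eps>0$ such that, for every sufficiently large $\Delta$, there are an $n$-vertex graph $H$ with maximum degree at most $\Delta$ and a colouring of $E(K_n)$ with $O(\Delta^{2/5})$ colours in which every copy of $H$ satisfies $\max_i\dev_i\ge\eps\Delta^{6/5}$.
\end{theorem}

We end with some further related work. Almost zero-sum subgraphs were studied by Caro and Yuster~\cite{CY}, and zero-sum cliques by Caro, Hansberg and Montejano~\cite{CHM}, one of whose colourings gives the lower bound in Theorem~\ref{thm:main}. Ehard, Mohr and Rautenbach~\cite{EMR} and Kittipassorn and Sinsap~\cite{KS} proved that every balanced colouring of $K_{4n}$ has a perfect matching with sum zero. For many colours, fair representation by matchings was considered by Aharoni et al.~\cite{AABCKLZ}. Before~\cite{HST}, bounds independent of $n$ but at least exponential in $k$ were given for matchings and factors by Alon~\cite{Alon}, Hollom~\cite{Hollom}, and Banerjee and Hollom~\cite{BH}.

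\subsection{Notation and terminology}

We call $+1$ red and $-1$ blue. An \emph{embedding} is a bijection $f:V(H)\to V(K_n)$, and $c(f)$ is the sum of the corresponding copy of $H$. To \emph{swap} two vertices of $H$ is to exchange their images. We write $N(u)$ and $d_u$ for the neighbourhood and degree of $u$ in $H$. It is convenient to set $c(pp)=0$ and $w(pp)=0$ for $p\in V(K_n)$. Logarithms are natural. The letter $C$ denotes an absolute constant and $C_\eps$ a constant depending only on $\eps$; both may change from line to line.

\section{Preliminaries}

Throughout this section and the next, $c$ is a red-blue colouring of $E(K_n)$, the more common colour has density $\rho=(1+|\bar c|)/2$, and $H$ is an $n$-vertex graph with maximum degree $\Delta$. A uniformly random embedding has expected sum $\mu=\bar c\,e(H)$. The first part of our first lemma is the interpolation argument of~\cite{MPR}.

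\begin{lemma}\label{lem:swap}
Let $S\subset V(H)$. For an injection $f_0:S\to V(K_n)$, let $\mu(f_0)$ be the average of $c(f)$ over all embeddings $f$ extending $f_0$.
\begin{enumerate}
\item[(i)] Some embedding $f$ extending $f_0$ satisfies $|c(f)-\mu(f_0)|\le2\Delta$.
\item[(ii)] If $f_0$ is uniformly random, then $\EE(\mu(f_0)-\mu)^2\le16\Delta^2|S|$.
\end{enumerate}
\end{lemma}

\begin{proof}
A swap changes the sum by at most $4\Delta$. For (i), pass by swaps outside $S$ from an extension with sum at least $\mu(f_0)$ to one with sum at most $\mu(f_0)$.

For (ii), expose the images of the vertices of $S$ one at a time. Given the earlier images, the embeddings sending the next vertex to $p$ are matched by a swap with those sending it to $q$. The conditional expectations of $c(f)$ therefore form a martingale with $|S|$ increments, each at most $4\Delta$ in absolute value.
\end{proof}

The constant $1/\sqrt2$ comes from the next lemma. For $p\in V(K_n)$, put $a_p=\frac1n\sum_qc(pq)$.

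\begin{lemma}\label{lem:gap}
When the numbers $a_p$ are sorted, consecutive terms differ by at most $2\sqrt\rho$.
\end{lemma}

\begin{proof}
Suppose that $V(K_n)$ is partitioned into non-empty sets $X,Y$ with $a_p-a_q\ge\gamma\ge0$ for all $p\in X$ and $q\in Y$. Put $x=|X|/n$ and $y=|Y|/n$. Negating $c$ exchanges the roles of $X$ and $Y$, so we may assume that $x\ge y$. Let $c_{XX},c_{XY},c_{YY}\in[-1,1]$ be the averages of $c$ over $X\times X$, $X\times Y$ and $Y\times Y$, and let $a_X,a_Y$ be the averages of $a_p$ over $X$ and $Y$. Then
\[
\gamma\le a_X-a_Y=xc_{XX}-(x-y)c_{XY}-yc_{YY}\le2x.
\]
Also $xa_X+ya_Y=\frac{n-1}n\bar c$, so $x\gamma\le x(a_X-a_Y)=\frac{n-1}n\bar c-a_Y\le2\rho$. Hence $\gamma^2\le2x\gamma\le4\rho$.
\end{proof}

We also need to know that many swaps have a non-zero effect.

\begin{lemma}\label{lem:flat}
Suppose that $\rho\le1-\eps$ and that $n$ is sufficiently large in terms of $\eps$. Then a uniformly random quadruple $(p,q,p',q')$ of distinct vertices satisfies
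\[
c(pq)+c(p'q')\ne c(p'q)+c(pq')
\]
with probability at least $\kappa=\eps^4/210$.
\end{lemma}

\begin{proof}
Call a set of four vertices \emph{flat} if its three perfect matchings have equal sums. Choose four disjoint edges at random. With probability at least $\eps^4/2$, the first two are red and the last two are blue.

In this event, suppose that all $70$ four-element subsets of their eight vertices are flat. Then the red edges span a red clique $X$ and the blue edges span a blue clique $Y$. Flatness of the sets with just one vertex in $X$, or just one in $Y$, shows that all edges between $X$ and $Y$ have the same colour. But then a set with two vertices in each has matchings with sums $0$ and $\pm2$, a contradiction.

So a random four-element set fails to be flat with probability at least $\eps^4/140$. In such a set, at least two of the three pairs of matchings have different sums.
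\end{proof}

\section{Embedding with two colours}

We prove Theorem~\ref{thm:two} by different methods according to whether $H$ has few or many edges in terms of $\Delta$. The idea for the first case is that, in a typical embedding, the effect of a swap is almost determined by the degrees of the vertices involved. A positive and a negative embedding can be joined by a path which stays among typical embeddings and uses only cheap swaps.

\begin{lemma}\label{lem:small}
If $\Delta\ge2$, then there is an embedding $f$ with
\[
|c(f)-\mu|\le\min\{\sqrt\rho\,\Delta,\ g(H)\}+C\sqrt{\Delta\log n}.
\]
\end{lemma}

\begin{proof}
For an embedding $f$, a vertex $u\in V(H)$ and a vertex $p\in V(K_n)$, let
\[
h_f(u,p)=\sum_{v\in N(u)}c(pf(v)).
\]
Put $T=\sqrt{20\Delta\log n}$, and call $f$ \emph{typical} if $|h_f(u,p)-d_ua_p|\le T$ for all $u$ and $p$. For a uniformly random $f$, the quantity $h_f(u,p)$ is a sum of $d_u$ samples, taken without replacement, from a population in $[-1,1]$ with mean $a_p$. By Hoeffding's inequality~\cite{Hoeffding}, it differs from $d_ua_p$ by more than $T$ with probability at most $2e^{-T^2/(2\Delta)}=2n^{-10}$. Hence $f$ is typical with probability at least $1-2n^{-8}$.

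Suppose that $f(u)=p$ and $f(u')=p'$. Swapping $u$ and $u'$ changes the sum by
\[
h_f(u,p')-h_f(u,p)+h_f(u',p)-h_f(u',p'),
\]
plus $2c(pp')$ if $uu'\in E(H)$. If $f$ is typical, the absolute value of the change is therefore at most
\begin{equation}\label{eq:step}
|d_u-d_{u'}|\,|a_p-a_{p'}|+4T+2.
\end{equation}

Let $f$ and $f'$ be independent uniformly random embeddings. The variable $c(f)-\mu$ has mean zero and absolute value at most $n^2$, so each of the events $c(f)\ge\mu-1$ and $c(f')\le\mu+1$ has probability at least $1/(2n^2)$. Both hold with probability at least $1/(4n^4)$.

Order $V(K_n)$ by the values $a_p$. For every permutation of $V(K_n)$, fix an expression as a product of at most $\binom n2$ transpositions of consecutive vertices. Write $\sigma=f'f^{-1}$ in this way as $\tau_\ell\cdots\tau_1$, and put $f_i=\tau_i\cdots\tau_1f$ for $0\le i\le\ell$. Since $\sigma$ is independent of $f$, each $f_i$ is uniformly distributed conditionally on $\sigma$. So the probability that some $f_i$ is not typical is at most $2n^{-6}$, which is less than $1/(4n^4)$ as $n\ge3$.

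Consequently there is such a sequence of typical embeddings which starts with sum at least $\mu-1$ and ends with sum at most $\mu+1$. By~\eqref{eq:step} and Lemma~\ref{lem:gap}, consecutive sums differ by at most $2\sqrt\rho\,\Delta+4T+2$. One of them is thus within $\sqrt\rho\,\Delta+2T+1$ of $\mu$.

For the other bound, order $V(H)$ by degree, and factorise $f^{-1}f'$ into transpositions of consecutive vertices of $H$ instead. The same argument applies, and now~\eqref{eq:step} is at most $2g(H)+4T+2$.
\end{proof}

When $H$ has many edges, we set aside a supply of independent small swaps, and use them at the end to absorb the error.

\begin{lemma}\label{lem:large}
If $\rho\le1-\eps$, $\Delta\ge1$ and $e(H)\ge C_\eps\Delta^7$, then there is an embedding $f$ with $|c(f)-\mu|\le C_\eps\sqrt\Delta$.
\end{lemma}

\begin{proof}
Let $\kappa$ be as in Lemma~\ref{lem:flat}, which applies when $C_\eps$ is large, and let $r=\lceil2^{23}\kappa^{-3}\Delta^3\rceil$. At least $2e(H)/\Delta^2$ vertices have the same positive degree $d$. Each vertex is within distance two of at most $2\Delta^2$ vertices. So we may greedily choose vertices $u_1,u_1',\dots,u_r,u_r'$ of degree $d$ whose closed neighbourhoods are pairwise disjoint. Let $S$ be the union of these neighbourhoods, so that $|S|\le4r\Delta$.

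Choose an injection $f_0:S\to V(K_n)$ uniformly at random. In every extension of $f_0$, swapping $u_i$ and $u_i'$ changes the sum by the same integer $\delta_i$. This swap negates $\delta_i$ and does not affect the other $\delta_j$. Call $i$ \emph{useful} if $0<|\delta_i|\le8\sqrt{\Delta/\kappa}$.

\begin{claim}
Each index is useful with probability at least $\kappa/4$.
\end{claim}

\begin{proof}
Let $p,p'$ be the images of $u_i,u_i'$, and let $q_1,\dots,q_d$ and $q_1',\dots,q_d'$ be the images of their respective neighbours. Then $\delta_i=\sum_{j=1}^dZ_j$, where
\[
Z_j=c(p'q_j)+c(pq_j')-c(pq_j)-c(p'q_j').
\]
Exchanging $q_j$ and $q_j'$ preserves the distribution of $f_0$, negates $Z_j$ and fixes the other terms. This has two consequences. First, $\mathbb P(\delta_i\ne0)\ge\frac12\mathbb P(Z_1\ne0)\ge\kappa/2$ by Lemma~\ref{lem:flat}. Second, the $Z_j$ are orthogonal, so $\EE\delta_i^2\le16\Delta$ and $\mathbb P(|\delta_i|>8\sqrt{\Delta/\kappa})\le\kappa/4$.
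\end{proof}

The expected number of useful indices is at least $\kappa r/4$, so with probability at least $\kappa/8$ there are at least $\kappa r/8$ of them. Given the set of useful indices, the signs of the corresponding $\delta_i$ are independent and uniform. By Chebyshev's inequality, with probability at least $\kappa/16$ there are therefore at least $\kappa r/32$ useful indices of each sign. On the other hand, Lemma~\ref{lem:swap}(ii) gives
\[
\mathbb P\bigl(|\mu(f_0)-\mu|>\kappa r/64\bigr)\le\frac{64r\Delta^3}{(\kappa r/64)^2}<\frac\kappa{16}.
\]
Fix $f_0$ for which the first event occurs and the second does not. By Lemma~\ref{lem:swap}(i), it has an extension $f$ with $|c(f)-\mu|\le\kappa r/64+2\Delta\le\kappa r/32$.

Now perform, one at a time, the useful swaps whose sign is opposite to that of $c(f)-\mu$. Each changes the sum by at least $1$, so the sum eventually reaches or passes $\mu$. Just before or just after this happens, it is within $4\sqrt{\Delta/\kappa}$ of $\mu$.
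\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
By Lemma~\ref{lem:large}, we may assume that $e(H)\le C_\eps\Delta^7$. Put $N=64e(H)^2$, so that $\log N\le C_\eps\log\Delta$. If $n\le N$, we are done by Lemma~\ref{lem:small}.

Otherwise, let $U$ be a uniformly random set of $N$ vertices of $K_n$, and let $\bar c_U$ be the average colour inside $U$. Lemma~\ref{lem:swap}(ii), applied to $K_N$ together with $n-N$ isolated vertices, gives $\EE(\bar c_U-\bar c)^2\le64/N$. So we may fix $U$ with $|\bar c_U-\bar c|\le1/e(H)$.

Delete $n-N$ isolated vertices from $H$. At least one isolated vertex remains, so $g(H)$ is unchanged. Now apply Lemma~\ref{lem:small} inside $U$. As $e(H)\ge\Delta$, passing from $K_n$ to $U$ changes each of $\mu$ and $\sqrt\rho\,\Delta$ by at most $1$, and the theorem follows.
\end{proof}

Taking $\rho=1/2$ gives the upper bound in Theorem~\ref{thm:main}. The lower bound is proved in Section~\ref{sec:lower}.

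\section{Embedding with many colours}

We prove Theorem~\ref{thm:vector} by locating the image of each vertex gradually. At the start, every vertex of $H$ is spread uniformly over $V(K_n)$. At each step we halve the sets over which the vertices are spread, and decide for every vertex which half it moves to. The expected sum is a quadratic polynomial in these decisions, so we first show how to round such polynomials.

Step 1 of the following proof is a linear dependence argument in the style of~\cite{BG,BF}; an argument of that kind is also used in~\cite{HST}. Step 2 resembles the projected random walk of Lovett and Meka~\cite{LM}. Its new feature is that we control the quadratic drift caused by the projection.

\begin{lemma}\label{lem:round}
Let $G$ be a graph with maximum degree at most $\Delta$, where $\Delta\ge1$, whose vertex set $V$ is partitioned into \emph{groups}. Let $F:[0,1]^V\to\RR^k$ be the sum of an affine map and $\sum_{uv\in E(G)}M_{uv}x_ux_v$. Suppose that, for some norm on $\RR^k$ and some $\eta>0$, every $u\in V$ satisfies
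\[
\|\partial_uF\|\le\eta\Delta\ \text{ on }[0,1]^V\qquad\text{and}\qquad\sum_{v:\,uv\in E(G)}\|M_{uv}\|^2\le\eta^2\Delta.
\]
If $x\in[0,1]^V$ has an integer sum on every group, then there is $y\in\{0,1\}^V$ with the same sum on every group such that
\[
\Bigl\|F(y)-F(x)-\sum_{uv\in E_0}M_{uv}(y_u-x_u)(y_v-x_v)\Bigr\|\le18k\eta\Delta,
\]
where $E_0$ is the set of edges of $G$ lying within a group.
\end{lemma}

\begin{proof}
Replace $F(z)$ by $F(z)-\sum_{uv\in E_0}M_{uv}(z_u-x_u)(z_v-x_v)$, and delete $E_0$ from $G$. Since $\sum_v\|M_{uv}\|\le\eta\Delta$, we now have $\|\partial_uF\|\le2\eta\Delta$. The groups are now independent sets, and we seek $y$ with $\|F(y)-F(x)\|\le18k\eta\Delta$.

Let $\Omega$ be the set of points of $[0,1]^V$ with the same group sums as $x$. At any point of $\Omega$, a group containing a fractional coordinate contains at least two.

\paragraph*{Step 1: reducing to $9k\Delta$ fractional coordinates.}
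Among the points $x'\in\Omega$ with $F(x')=F(x)$, choose one whose number $N$ of fractional coordinates is least. We can form at least $N/3$ disjoint pairs of fractional coordinates, each within a group. Each pair is joined in $G$ to at most $2\Delta$ others, so there are at least $N/(9\Delta)$ pairs whose union is independent.

The map $F$ is affine along the span of the vectors $e_u-e_v$ given by these pairs $\{u,v\}$. If there were more than $k$ of them, then $F$ would be constant on a line through $x'$ in one of these directions. Moving along it would make another coordinate integral. Hence $N\le9k\Delta$.

\paragraph*{Step 2: reducing to $4k$ fractional coordinates.}
By convolving the norm with a bump function, we obtain a smooth function $\phi:\RR^k\to\RR$ which is $1$-Lipschitz for the norm and differs from it by at most $k\eta\Delta$. Put $W(z)=\sum_uz_u(1-z_u)$, and let $z$ minimise
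\[
\Psi(z)=\phi\bigl(F(z)-F(x)\bigr)+5\eta\sqrt{k\Delta\,W(z)}
\]
over the points of $\Omega$ which agree with $x'$ on its integral coordinates. Since $\Psi(z)\le\Psi(x')$ and $W(x')\le9k\Delta/4$, we have $\|F(z)-F(x)\|\le10k\eta\Delta$.

Let $L$ be the set of fractional coordinates of $z$, and suppose that $\ell=|L|\ge4k$. Let $X\subset\RR^L$ be the space of vectors with sum zero on every group, so that $\dim X\ge\ell/2$. Let $Y\subset X$ be the kernel of the derivative of $F$ at $z$, and let $\xi^1,\dots,\xi^d$ be an orthonormal basis of $Y$. Then $d\ge\ell/2-k\ge\ell/4$.

Let $P$ be the orthogonal projection onto $X\cap Y^\perp$. It has rank at most $k$, so $\sum_{u,v}P_{uv}^2\le k$. The projection onto $X$ has zero entries between different groups, and therefore $\sum_j\xi_u^j\xi_v^j=-P_{uv}$ for every edge $uv$ of $G[L]$. Writing $Q(\xi)=\sum_{uv\in E(G[L])}M_{uv}\xi_u\xi_v$, we obtain from the Cauchy--Schwarz inequality that
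\[
\Bigl\|\sum_{j=1}^dQ(\xi^j)\Bigr\|\le\sum_{uv\in E(G[L])}|P_{uv}|\,\|M_{uv}\|\le\eta\sqrt{k\ell\Delta}.
\]
The derivative $\theta$ of $\phi$ at $F(z)-F(x)$ is a linear functional of norm at most $1$. So some $\xi=\xi^j$ satisfies $\theta(Q(\xi))\le4\eta\sqrt{k\Delta/\ell}$.

Replacing $\xi$ by $-\xi$ if necessary, we have $W(z+s\xi)\le W(z)-s^2$ for small $s>0$. As $W(z)\le\ell/4$, this means that $\sqrt W$ decreases by at least $s^2/\sqrt\ell$. Moreover $F(z+s\xi)=F(z)+s^2Q(\xi)$. Thus
\[
\Psi(z+s\xi)-\Psi(z)\le(4-5)\,\eta\sqrt{k\Delta/\ell}\;s^2+O(s^4),
\]
which is negative for small $s$. This contradicts the choice of $z$, so $\ell<4k$.

\paragraph*{Step 3: the last coordinates.}
Round the coordinates in $L$ in any way which preserves the group sums. This changes $F$ by at most $4k\cdot2\eta\Delta$, and gives the required point $y$.
\end{proof}

Now let $H$, $w$ and the norm be as in Theorem~\ref{thm:vector}, with $\Delta\ge1$. For signed measures $\nu,\nu'$ on $V(K_n)$, put $w(\nu,\nu')=\sum_{p,q}\nu(p)\nu'(q)w(pq)$. We write $\mu_B$ for the uniform probability measure on $B$, and $\delta_p$ for the point mass at $p$.

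Let $K=1$ if the norm is Euclidean, and $K=k$ otherwise. By John's theorem~\cite{John}, there is a Euclidean norm $|\cdot|$ with $|v|\le\|v\|\le\sqrt K\,|v|$ for all $v$. Hence, for independent uniform signs $\sigma_j$,
\begin{equation}\label{eq:type}
\EE\Bigl\|\sum_j\sigma_jv_j\Bigr\|^2\le K\sum_j\|v_j\|^2.
\end{equation}

\begin{definition}
For real $m>0$, an \emph{$m$-layout} is a pair of partitions $V(H)=A_1\cup\dots\cup A_r$ and $V(K_n)=B_1\cup\dots\cup B_r$ into non-empty parts with $|A_i|=|B_i|\in\{\lfloor m\rfloor,\lceil m\rceil\}$. For $u\in A_i$ we put $\mu_u=\mu_{B_i}$. The \emph{value} of the layout is $\sum_{uv\in E(H)}w(\mu_u,\mu_v)$. An edge of $H$ is \emph{internal} if it lies within one part.
\end{definition}

The next lemma is the halving step. Internal edges give rise to the correction term in Lemma~\ref{lem:round}, so we keep their number under control by treating it as one more coordinate.

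\begin{lemma}\label{lem:halve}
Let $m>1$ and $\eta_m=\min\{1,\sqrt{(K+\log m)/m}\}$. Given an $m$-layout with value $\Phi$ and $I$ internal edges, there is an $(m/2)$-layout with value $\Phi'$ and $I'$ internal edges such that
\[
\|\Phi'-\Phi\|\le C\eta_m\Bigl(k\Delta+\frac Im\Bigr)\qquad\text{and}\qquad I'\le\Bigl(\frac12+\frac4{m^2}\Bigr)I+Ck\Delta.
\]
\end{lemma}

\begin{proof}
Consider corresponding parts $A,B$ of size $b\ge2$, and note that $b\ge m/2$. We will split $B$ into sets $B^+$ and $B^-$ of sizes $\lceil b/2\rceil$ and $s=\lfloor b/2\rfloor\ge b/3$, and put $\nu_B=\mu_{B^+}-\mu_{B^-}$. For a non-negative measure $\pi$ on $V(K_n)$ of total mass at most $1$, define the seminorm
\[
\Lambda_\pi(\nu)=\Bigl(\sum_q\pi(q)\|w(\nu,\delta_q)\|^2\Bigr)^{1/2},
\]
which is at most $\|\nu\|_1$. For $u\in A$, let $\pi_u=\frac1\Delta\sum_{v\in N(u)}\mu_v$.

\begin{claim}\label{cl:split}
For $\eta=C\eta_m$, the split can be chosen so that $\Lambda_\pi(\nu_B)\le\eta$ whenever $\pi=\mu_B$ or $\pi=\pi_u$ with $u\in A$.
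\end{claim}

\begin{proof}
Fix $s$ disjoint pairs $\{p_j,p_j'\}$ in $B$. Independently for each pair, send one vertex to $B^+$ and the other to $B^-$ at random. If $b$ is odd, send the remaining vertex to $B^+$. Then $\nu_B$ is within $\ell_1$-distance $2/s$ of $\nu=\frac1s\sum_j\sigma_j(\delta_{p_j}-\delta_{p_j'})$, where the $\sigma_j$ are independent uniform signs.

By~\eqref{eq:type}, we have $\EE\Lambda_\pi(\nu)\le2\sqrt{K/s}$. Changing one sign changes $\Lambda_\pi(\nu)$ by at most $4/s$. So, by the bounded differences inequality~\cite{McDiarmid}, $\Lambda_\pi(\nu)$ exceeds its mean by $t$ with probability at most $e^{-st^2/8}$. Take $t=\sqrt{8\log(b+2)/s}$ and apply a union bound over the $b+1$ measures. Together with the trivial bound $\Lambda_\pi(\nu_B)\le2$, this proves the claim.
\end{proof}

Split every part of size at least two in this way. Parts of size one occur only if $m<2$. They are left alone: for them we put $B^-=B$, $B^+=\emptyset$ and $\nu_B=0$, and the coordinate $y_u$ below is fixed at $0$.

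For $y\in[0,1]^{V(H)}$ and $u\in A$, write $\nu_u=\nu_B$ and $\mu_u^y=\mu_{B^-}+y_u\nu_u$. Define
\[
F(y)=\sum_{uv\in E(H)}w(\mu_u^y,\mu_v^y),\qquad J(y)=\sum_{uv\text{ internal}}\bigl(y_uy_v+(1-y_u)(1-y_v)\bigr).
\]
If $y\in\{0,1\}^{V(H)}$ has $|B^+|$ ones in each part $A$, then it describes an $(m/2)$-layout with value $F(y)$ and $J(y)$ internal edges. We start from the point $y^0$ given by $y_u^0=|B^+|/b$ for $u\in A$. Here $F(y^0)=\Phi$, and each internal edge contributes at most $\frac12+\frac1{2b^2}$ to $J(y^0)$, so
\begin{equation}\label{eq:J0}
J(y^0)\le\Bigl(\frac12+\frac2{m^2}\Bigr)I.
\end{equation}

The coefficient of $y_uy_v$ in $F$ is $M_{uv}=w(\nu_u,\nu_v)$, and $\partial_uF(y)=\sum_{v\in N(u)}w(\nu_u,\mu_v^y)$. Both $|\nu_v|$ and $\mu_v^y$ are pointwise at most $3\mu_v$. Hence $\|M_{uv}\|$ and $\|w(\nu_u,\mu_v^y)\|$ are both at most $3\Lambda_{\mu_v}(\nu_u)$. By Claim~\ref{cl:split},
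\[
\sum_{v\in N(u)}\Lambda_{\mu_v}(\nu_u)^2=\Delta\,\Lambda_{\pi_u}(\nu_u)^2\le\eta^2\Delta.
\]
It follows that $\|\partial_uF\|\le3\eta\Delta$ and $\sum_v\|M_{uv}\|^2\le9\eta^2\Delta$. The claim also gives $\|M_{uv}\|\le3\eta$ for internal edges. Further, $|\partial_uJ|\le\Delta$, and the quadratic coefficients of $J$ equal $2$. Thus the map $(F,\eta J)$ into $\RR^{k+1}$, with the norm $\max\{\|\cdot\|,|\cdot|\}$, satisfies the hypotheses of Lemma~\ref{lem:round} with $4\eta$ in place of $\eta$. We round it in two stages.

\paragraph*{Stage 1: the odd parts.}
On the parts of odd size $b\ge3$, substitute $y_u=(1+z_u)/2$, and keep all other coordinates fixed. This preserves the hypotheses of Lemma~\ref{lem:round}. The starting point is $z_u=1/b$, and we take these parts as the groups. We obtain a point $y^1$ which, on each such part, equals $1$ at one vertex and $1/2$ at the others.

For an internal edge $uv$ in such a part, $(y_u^1-y_u^0)(y_v^1-y_v^0)$ equals $\frac1{4b^2}$ or $-\frac{b-1}{4b^2}$. Therefore
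\[
\|F(y^1)-F(y^0)\|\le Ck\eta\Delta+\frac{2\eta I}m,\qquad J(y^1)\le J(y^0)+\frac{2I}{m^2}+Ck\Delta.
\]

\paragraph*{Stage 2: pairs.}
In a part of size $b\ge2$, exactly $2s$ coordinates of $y^1$ equal $1/2$. A uniformly random pairing of these contains a given pair with probability $1/(2s-1)\le6/m$. So we may pair them up within parts in such a way that, in total, at most $6I/m$ of the pairs are edges of $H$.

Apply Lemma~\ref{lem:round} with these pairs as the groups. We obtain $y^2\in\{0,1\}^{V(H)}$ with $|B^+|$ ones in each part $A$. For each pair $\{u,v\}$ we have $(y_u^2-y_u^1)(y_v^2-y_v^1)=-1/4$, so
\[
\|F(y^2)-F(y^1)\|\le Ck\eta\Delta+\frac{5\eta I}m,\qquad J(y^2)\le J(y^1)+Ck\Delta.
\]
Combining the two stages with~\eqref{eq:J0} proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vector}]
Put $m_t=n/2^t$, and let $T$ be least with $m_T\le1$. Start with the $n$-layout which has a single part, and apply Lemma~\ref{lem:halve} $T$ times. This gives $m_t$-layouts with values $\Phi_t$ and $I_t$ internal edges. The last is an embedding, and $\Phi_T$ is the sum of $w$ over the corresponding copy of $H$. The first has $\Phi_0=\frac{n-1}ne(H)\bar w$, which is within $\Delta/2$ of $e(H)\bar w$.

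We have $I_0/m_0\le\Delta/2$ and
\[
\frac{I_{t+1}}{m_{t+1}}\le\Bigl(1+\frac8{m_t^2}\Bigr)\frac{I_t}{m_t}+\frac{Ck\Delta}{m_t}.
\]
Since $\sum_{t<T}1/m_t\le2$, it follows that $I_t/m_t\le Ck\Delta$ for all $t$. Hence
\[
\|\Phi_T-\Phi_0\|\le Ck\Delta\sum_{t<T}\eta_{m_t}.
\]
At most $1+\log_2K$ terms of this sum have $m_t\le K$, and the others add up to at most $C$. So the sum is at most $C\log(2K)$, which proves both assertions.
\end{proof}

\section{Lower bounds}\label{sec:lower}

In all three constructions, $H$ is a clique together with isolated vertices.

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
There are infinitely many $n$ for which $\binom x2=\frac12\binom n2$ has an integer solution $x$, and colouring a clique of order $x$ red and all other edges blue then gives a balanced colouring~\cite{CHM}. The Pell equation $(2m-1)^2-8b^2=1$ shows that $\binom m2=b^2$ for infinitely many pairs of positive integers $m,b$. Fix such a pair, and such a colouring with $n\ge m$.

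A copy of $K_m$ with $a$ vertices in the red clique has sum $a(a-1)-b^2$. This is at most $-b$ if $a\le b$, and at least $b$ if $a\ge b+1$. Finally, $b>(m-1)/\sqrt2=\Delta/\sqrt2$.
\end{proof}

In the other two constructions $n=2N$ and the clique has order $N$. The fair share of a colour class $E_i$ is then $\beta|E_i|$, where
\[
\beta=\binom N2\Big/\binom{2N}2=\frac14-\frac1{4(2N-1)}.
\]

\begin{proof}[Proof of the lower bound in Corollary~\ref{cor:colours}]
Let $N=\Delta+1$, and choose $k-1$ special vertices. Give colour $i$ to the edges from the $i$th special vertex to the non-special vertices, and colour $k$ to all other edges. For $i<k$, the fair share of colour $i$ is $\beta(2N-k+1)\in[N/4,N/2]$. A copy of $K_N$ contains either no edges of colour $i$ or at least $N-k+1\ge3N/4$ of them. Thus $\dev_i\ge N/4$ for every $i<k$.
\end{proof}

The last construction uses a Reed--Solomon code. One family of colours forces the vertex set of the clique to be more evenly distributed than a random set. A second family, whose fair shares are those of a random set, detects the missing variance.

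\begin{proof}[Proof of Theorem~\ref{thm:superlinear}]
Let $t$ be a prime with $\Delta^{1/5}/2\le t\le\Delta^{1/5}$, and put $N=t^5$. The host has vertex set $P\cup W$. Here $P$ is the set of the $N$ polynomials over $\mathbb F_t$ of degree at most $4$, and $W$ is a disjoint union of sets $W_i$ of size $t^4$, one for each $i\in\mathbb F_t$. We use $t^2+6$ colours, as follows.
\begin{itemize}
\item An edge between $f\in P$ and a vertex of $W_i$ has colour $(i,f(i))$.
\item An edge between $f,g\in P$ has colour $|\{i\in\mathbb F_t:f(i)=g(i)\}|\in\{0,1,2,3,4\}$.
\item An edge inside $W$ has colour $*$.
\end{itemize}
Let $\eps>0$ be a small absolute constant, and let $t\ge1/\eps$. Suppose that some set $S$ of $N$ vertices spans a clique in which every colour deviates from its fair share by at most $R=\eps tN=\eps t^6$. Since $t^6\ge\Delta^{6/5}/64$, it suffices to derive a contradiction. All implied constants below are absolute, and we note that $N\le R$.

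Put $s=|S\cap P|$, $s_i=|S\cap W_i|$ and $d_{ia}=|\{f\in S\cap P:f(i)=a\}|$. Colour $*$ gives $\binom{N-s}2=\beta\binom N2+O(R)$. Hence $(N-s)^2=N^2/4+O(R)$, and so
\begin{equation}\label{eq:s}
s=N/2+O(\eps t).
\end{equation}

Exactly $t^4$ polynomials satisfy $f(i)=a$, so colour $(i,a)$ gives $|d_{ia}s_i-\beta t^8|\le R$. As $d_{ia}\le t^4$, this forces $s_i\ge t^4/5$. Consequently $|d_{ia}-d_{ia'}|\le2R/s_i\le10\eps t^2$ for all $a,a'$. The average of $d_{ia}$ over $a$ is $s/t$, so
\begin{equation}\label{eq:var}
\sum_{i,a}\Bigl(d_{ia}-\frac st\Bigr)^2\le100\eps^2t^6=O(R).
\end{equation}

Now let $\Sigma$ be the sum of the numerical colours of all edges inside $S\cap P$. Counting agreements at each point of $\mathbb F_t$, and using~\eqref{eq:s} and~\eqref{eq:var}, we get
\[
\Sigma=\sum_{i,a}\binom{d_{ia}}2=\frac{s^2-ts}2+\frac12\sum_{i,a}\Bigl(d_{ia}-\frac st\Bigr)^2=\frac{N^2}8-\frac{tN}4+O(R).
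\]
The same sum over all edges inside $P$ is $t^2\binom{t^4}2=\frac12(N^2-tN)$. Each of the colours $1,2,3,4$ is within $R$ of its fair share, so
\[
\Sigma=\frac\beta2(N^2-tN)+O(R)=\frac{N^2}8-\frac{tN}8+O(R).
\]
Comparing the two expressions gives $tN/8=O(\eps tN)$, which is false when $\eps$ is small enough.
\end{proof}

\section{Concluding remarks and further work}

For forests, the bound of~\cite{HMP} is tight up to an additive constant, whereas Theorem~\ref{thm:main} is only asymptotically tight. Its error term comes from the fluctuations allowed in a typical embedding, and we do not know whether it is needed.

\begin{question}
Does Theorem~\ref{thm:main} hold with the bound $\Delta/\sqrt2+O(1)$?
\end{question}

For $k$ colours, Corollary~\ref{cor:colours} leaves a factor of $\log k$ in the total deviation. It is lost in the last $\log_2k$ halving steps, where the parts are too small for a random split to help. For the largest deviation in a single colour, the gap is wider. Our upper bound is $O(k\Delta)$, while the proof of Theorem~\ref{thm:superlinear} gives a lower bound of order $\sqrt k\,\Delta$ when $k$ has order $\Delta^{2/5}$.

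Finally, Theorem~\ref{thm:vector} gives no bound independent of $k$, and we make no claim that the exponent in Theorem~\ref{thm:superlinear} is optimal.

\begin{question}
For which $\gamma\ge6/5$ does every edge-colouring of $K_n$, with any number of colours, contain a copy of every $n$-vertex graph of maximum degree $\Delta$ with $\max_i\dev_i=O(\Delta^\gamma)$?
\end{question}

\appendix

\section{Appendix: Small maximum degree}\label{app}

Theorem~\ref{thm:main} gives a copy with $|c(H')|\le\Delta$ once $\Delta$ exceeds an absolute constant $\Delta_0$. The following result covers the remaining degrees, so that $\alpha=2-1/\Delta_0$ answers Question~\ref{qu:HMP}.

\begin{proposition}
If $c$ is balanced and $H$ is an $n$-vertex graph with maximum degree $\Delta\ge1$, then some embedding $f$ has $|c(f)|\le2\Delta-1$.
\end{proposition}

\begin{proof}
Suppose that $|c(f)|\ge2\Delta$ for every $f$. The average sum is zero, so some swap changes the sign; call such a swap \emph{critical}. A critical swap must go between the sums $2\Delta$ and $-2\Delta$. Its two vertices are therefore non-adjacent and of degree $\Delta$, and the $2\Delta$ edges at them are all red on the positive side and all blue on the negative side.

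The swaps involving any one vertex generate all permutations, so every vertex lies in a critical swap, and $H$ is $\Delta$-regular. If $\Delta=1$, then $H$ is a perfect matching and $4$ divides $n$, so there is a copy with sum zero by~\cite{EMR,KS}. Thus $\Delta\ge2$, and every component of $H$ has at least three vertices.

Swaps along edges are never critical, and they generate all permutations within components. So the sign of an embedding depends only on its \emph{placement}, by which we mean the list of the vertex sets occupied by the components. Suppose that exchanging $p\in X$ and $q\in Y$, where $X$ and $Y$ are two such sets, turns a positive placement into a negative one. We are free to choose the embedding within each component, so
\begin{equation}\label{eq:crit}
\text{$p$ is red to $X-p$ and blue to $Y-q$, while $q$ is red to $Y-q$ and blue to $X-p$.}
\end{equation}

\begin{claim}\label{cl:mono}
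Both $X-p$ and $Y-q$ are monochromatic cliques, in the colour opposite to that of $pq$.
\end{claim}

\begin{proof}
Let $p'\in X-p$, and consider the placement with parts $X-p'+q$ and $Y-q+p'$. If it is negative, apply~\eqref{eq:crit} to the exchange of $p'$ and $q$ in the original placement. This shows that $pq$ is blue and that $p'$ is red to $X-p-p'$. If it is positive, then exchanging $p$ and $p'$ in it gives our negative placement. Now~\eqref{eq:crit} shows that $pq$ is red and that $p'$ is blue to $X-p-p'$. This proves the claim for $X-p$, and $Y-q$ is symmetric.
\end{proof}

Fix such $X,Y,p,q$. By negating $c$ and reversing the exchange if necessary, we may assume that $pq$ is blue. Then $X$ and $Y$ are red cliques, by~\eqref{eq:crit} and Claim~\ref{cl:mono}.

Let $Z$ be any other set of the placement, and let $r\in Z$. The exchange of $p$ and $q$ can be carried out as three successive exchanges, each between the set containing $Z-r$ and the set containing $X-p$ or $Y-q$. One of these changes the sign. By Claim~\ref{cl:mono}, $Z-r$ is then a clique of the same colour as $X-p$ or $Y-q$, namely red. As $r$ was arbitrary and $|Z|\ge3$, the set $Z$ is a red clique.

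So on the positive side of our critical swap every edge of $H$ is red, and $e(H)=2\Delta$. But $H$ is $\Delta$-regular with at least two components, so $e(H)\ge\Delta(\Delta+1)>2\Delta$, a contradiction.
\end{proof}

\end{document}
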